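\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\co}{\operatorname{co}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\nn}[1]{\left|\!\left|\!\left|#1\right|\!\right|\!\right|}

\begin{document}

\title{Big slices and small weakly open sets without trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Becerra Guerrero, L\'opez-P\'erez and Rueda Zoca proved that a Banach space containing $c_0$ has an equivalent unit ball whose slices all have diameter $2$, although some of its nonempty relatively weakly open subsets are arbitrarily small. We give a short proof of this theorem. Their infinitely branching tree is replaced by a sequence of cubes sharing one coordinate, and neither Sobczyk's theorem nor an ultrafilter is needed.
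\end{abstract}

\maketitle

\section{Introduction}

A Banach space has the \emph{slice diameter $2$ property} (slice-D2P) when all slices of its unit ball have diameter $2$. It has the \emph{diameter $2$ property} (D2P) when the same holds for all nonempty relatively weakly open subsets of the ball. These are strong ways of failing the Radon--Nikod\'ym property and the point of continuity property, respectively; see \cite{ALN} for examples and history. The D2P implies the slice-D2P, because slices are relatively weakly open. Becerra Guerrero, L\'opez-P\'erez and Rueda Zoca \cite[Theorem 2.4]{BLR} showed that the converse fails as badly as it can: any space containing $c_0$ admits an equivalent norm with the slice-D2P whose ball has arbitrarily small nonempty relatively weakly open subsets.

Their proof has three stages. First, both properties are established for a subset of $c$ generated by an infinitely branching tree. As explained in \cite{RZ}, this is a symmetrized version of the set $STS$ of Argyros, Odell and Rosenthal \cite{AOR}. Next, the ambient space is given a preliminary norm, built from Sobczyk projections and a limit along an ultrafilter of subspaces. Finally, the set is incorporated into a second norm and both properties are transferred to the new ball. This technique, tree included, is also the basis of \cite[Theorem 3.5]{RR} and of the recent strengthening \cite[Theorem 1.1]{RZ}. The two properties have also been separated in particular settings: by a space with a $1$-unconditional basis indexed by a binary tree \cite{ALMT}, by a renorming of $L_\infty[0,1]$ \cite{C+}, and by spaces of Lipschitz functions \cite{HKO}.

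The purpose of this note is to prove the theorem of \cite{BLR}, in full generality, with one renorming and one short estimate. The tree serves to make each generator of the ball a weak limit of distant generators. These need the same treatment in turn, which produces infinitely many levels. Our observation is that a cube, that is, a copy of $B_{c_0}$, has this property already, so one level of cubes suffices. We take cubes whose supports share exactly one coordinate. An average of points from $n$ different cubes is at most $1/n$ on all the other coordinates, and $n+1$ linear inequalities force a point of the ball to be nearly such an average. One more convex set, defined by Hahn--Banach extensions, accounts for the rest of the space. The result is Theorem \ref{main}. As a by-product, Proposition \ref{uniform} recovers \cite[Theorem 1.1]{RZ}.

Several ingredients are borrowed. From \cite{BLR} we keep the definition of the ball as a closed convex hull, the weakly null perturbations of its generators, and the choice of a weak neighborhood of an average. An extra coordinate takes the place of the limit functional on $c$, as in \cite[Section 3]{LMR}. The device of combining extended coordinate functionals with the quotient by $c_0$, which lies behind our set $C_0$, appears in the proof of \cite[Theorem 3.6]{ACLLR}.

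Let us fix the notation. Banach spaces are real, $B_X$ is the closed unit ball of $X$ for its original norm $\|\cdot\|$, and $\N=\{1,2,\dots\}$. We write $\co$ and $\overline{\co}$ for the convex hull and the closed convex hull. A slice of a bounded set $K\subset X$ is a set $\{x\in K: f(x)>\sup f(K)-\alpha\}$ with $f\in X^*$ and $\alpha>0$.

\section{Main result}

Let $X$ be a Banach space with a subspace $Z$ isomorphic to $c_0$. We identify $Z$ with $c_0(I)$, where $I=\{0\}\cup(\N\times\N)$, and denote its unit vectors by $e_i$. By the Hahn--Banach theorem, the coordinate functionals of $Z$ extend to a bounded family of functionals on $X$, which we write as $x\mapsto x(i)$. The seminorm $p(x)=\sup_{i\in I}|x(i)|$ is the sup norm on $Z$, and there is $M>0$ such that
\begin{equation}\label{M}
p(x)\le M\|x\|\quad(x\in X),\qquad \|z\|\le Mp(z)\quad(z\in Z).
\end{equation}
Consider the convex symmetric sets
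\begin{align*}
C_0&=\{x\in B_X+Z:\ p(x)\le1,\ x(0)=0\},\\
C_k&=\{z\in Z:\ p(z)\le 1,\ \supp z\subset\{0\}\cup(\{k\}\times\N)\}\qquad(k\in\N),
\end{align*}
and put
\[
A=\bigcup_{k\ge0}C_k,\qquad K=\overline{\co}(A).
\]

\begin{lemma}\label{ball}
The set $K$ is the unit ball of an equivalent norm $\nn{\cdot}$ on $X$. If $z\in Z$ and $z(0)=0$, then $\nn{z}=p(z)$.
\end{lemma}

\begin{proof}
Clearly $K$ is closed, convex and symmetric. Each $x\in A$ satisfies $p(x)\le1$ and can be written as $b+z$ with $b\in B_X$ and $z\in Z$. By \eqref{M}, $p(z)\le 1+M$ and $\|x\|\le1+M(1+M)$, so $K$ is bounded. If $\|x\|$ is small enough, then $2x(0)e_0\in C_1$ and $2(x-x(0)e_0)\in C_0$, so their midpoint $x$ lies in $K$. This proves the first assertion.

Since $p\le1$ on $K$, we have $p\le\nn{\cdot}$. Conversely, if $z\in Z$, $z(0)=0$ and $p(z)\le1$, then $z\in C_0\subset K$.
\end{proof}

From now on, distances and diameters refer to $\nn{\cdot}$. We deal with the slices first.

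\begin{proposition}\label{slices}
Each slice of $K$ contains two points at distance $2$.
\end{proposition}

\begin{proof}
A slice $S$ of $K=\overline{\co}(A)$ meets $A$, say at $a\in C_k$. Put $l=\max\{k,1\}$ and, for $j\in\N$, reset the coordinate $(l,j)$ of $a$ to $\pm1$:
\begin{equation}\label{reset}
a_j^{\pm}=a+\bigl(\pm1-a(l,j)\bigr)e_{(l,j)}.
\end{equation}
Both points lie in $C_k$, by the definition of this set. The sequence $(e_{(l,j)})_j$ is weakly null in $Z$, hence in $X$, and $|a(l,j)|\le 1$. Thus $a_j^\pm\to a$ weakly, and $a_j^+,a_j^-\in S$ for large $j$. By Lemma \ref{ball}, $a_j^+-a_j^-=2e_{(l,j)}$ has norm $2$.
\end{proof}

We turn to the weakly open sets.

\begin{proposition}\label{small}
Let $n\in\N$ and $\delta=1/n^2$. The relatively weakly open set
\[
W_n=\Bigl\{x\in K:\ x(0)>1-\delta,\quad x(k,1)>\frac1n-\delta\ \text{ for }1\le k\le n\Bigr\}
\]
is nonempty and has diameter at most $6/n$.
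\end{proposition}

\begin{proof}
The set $W_n$ contains $\frac1n\sum_{k=1}^n(e_0+e_{(k,1)})$. As $W_n\cap\co(A)$ is dense in $W_n$, it suffices to show that $\nn{x-e_0}\le 3/n$ for every $x\in W_n\cap\co(A)$.

Since each $C_k$ is convex, $x$ is a convex combination $\sum_{k=0}^m\lambda_kx_k$ with $x_k\in C_k$ and $m\ge n$. Then
\[
1-\delta<x(0)\le1-\lambda_0,\qquad
\frac1n-\delta<x(k,1)\le\lambda_0+\lambda_k\quad(1\le k\le n).
\]
Hence $\lambda_0<\delta$ and $\lambda_1,\dots,\lambda_n>\frac1n-2\delta$. Any index differs from at least $n-1$ of the indices $1,\dots,n$, and the weights add up to $1$, so
\[
\max_{k\ge1}\lambda_k\le1-(n-1)\Bigl(\frac1n-2\delta\Bigr)=\frac3n-2\delta.
\]
For $k\ge1$, the vectors $z_k=x_k-x_k(0)e_0\in Z$ have disjoint supports, vanish at $0$ and satisfy $p(z_k)\le1$. Lemma \ref{ball} therefore gives
\begin{equation}\label{disjoint}
\nn{\sum_{k=1}^m\lambda_kz_k}\le\max_{k\ge1}\lambda_k.
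\end{equation}
Finally, $x-e_0=(x(0)-1)e_0+\lambda_0x_0+\sum_{k=1}^m\lambda_kz_k$ with $e_0,x_0\in K$, whence
\[
\nn{x-e_0}\le\delta+\delta+\Bigl(\frac3n-2\delta\Bigr)=\frac3n.\qedhere
\]
\end{proof}

Together, Lemma \ref{ball} and Propositions \ref{slices} and \ref{small} prove the theorem of Becerra Guerrero, L\'opez-P\'erez and Rueda Zoca.

\begin{theorem}\label{main}
If $c_0$ embeds isomorphically into a Banach space $X$, then $X$ admits an equivalent norm with the following properties, diameters being measured in that norm:
\begin{enumerate}
\item[i)] All slices of the unit ball have diameter $2$.
\item[ii)] For each $\varepsilon>0$, the unit ball has a nonempty relatively weakly open subset of diameter less than $\varepsilon$.
\end{enumerate}
In particular, under this norm $X$ has the slice-D2P and fails the D2P.
\end{theorem}

The same norm yields the strengthening due to Rueda Zoca \cite[Theorem 1.1]{RZ}, in which the slice-D2P passes to ultrapowers. The approach through midpoints goes back to Ivakhno and Rueda Zoca (see \cite[Sections 1 and 2.2]{RZ}).

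\begin{proposition}\label{uniform}
For every free ultrafilter $\mathcal U$ on $\N$, the ultrapower $X_{\mathcal U}$ of $(X,\nn{\cdot})$ has the slice-D2P.
\end{proposition}

\begin{proof}
Let $D$ be the set of midpoints of segments of length $2$ in $K$, and fix $n\in\N$. With the notation of \eqref{reset}, each $a\in A$ is within $1/n$ of
\[
\frac1n\sum_{j=1}^n\frac{a_j^++a_j^-}{2}=a-\frac1n\sum_{j=1}^na(l,j)e_{(l,j)},
\]
which is an average of $n$ points of $D$.

Now take a convex combination $x=\sum_{k=0}^m\lambda_kx_k$ with $x_k\in C_k$. Replace $x_k$ by $x_k(0)e_0$ whenever $k\ge1$ and $\lambda_k\le1/n$. As in \eqref{disjoint}, this moves $x$ by at most $1/n$. The new points lie in the segment $[-e_0,e_0]\subset A$, so they can be merged into one term. Fewer than $n$ weights exceed $1/n$, so we are left with a convex combination of at most $n+1$ points of $A$. Thus every $x\in\co(A)$ is within $2/n$ of a convex combination of $n(n+1)$ points of $D$.

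Every point of the unit ball $B$ of $X_{\mathcal U}$ is represented by a sequence in $\co(A)$. Apply the above approximation to each term of the sequence and take the limits of the $n(n+1)$ weights along $\mathcal U$. Since $n$ is arbitrary, $B$ is the closed convex hull of the midpoints of its segments of length $2$. Given a norm-one functional $f$ on $X_{\mathcal U}$ and $\alpha>0$, we can therefore find $u,v\in B$ at distance $2$ with $f(u)+f(v)>2-\alpha$. Both belong to the slice $\{y\in B:f(y)>1-\alpha\}$.
\end{proof}

We close by noting that the construction is fully explicit when $X=Z=c_0(I)$. Taking the supremum of $f\in\ell_1(I)$ over each $C_k$ shows that the dual norm is
\[
\nn{f}=\max\Bigl\{\sum_{k,j}|f(k,j)|,\ \ |f(0)|+\sup_k\sum_j|f(k,j)|\Bigr\}.
\]
In particular, on $c_0$ the norm of Theorem \ref{main} can be chosen so that the unit vector basis remains $1$-unconditional.

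\end{document}
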